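\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\lann}{l.ann}
\DeclareMathOperator{\rann}{r.ann}
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[Primeness and semiprimeness of Iwasawa algebras]{Primeness and semiprimeness of Iwasawa algebras of Lie groups over local fields}
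\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov and Brown determined when the mod $p$ Iwasawa algebra of a compact $p$-adic analytic group is prime or semiprime. Their criteria are shown to hold for all $p$-adic analytic groups, compact or not, and for all closed linear groups over a local field of residue characteristic $p$. They also hold for all compact groups which are linear or analytic over a Noetherian pro-$p$ ring, and for all virtually pro-$p$ groups with the maximal condition on closed normal subgroups. An example shows that they fail for non-compact Lie groups over $\Fp((t))$ in general.
\end{abstract}
\maketitle
\let\le=\leqslant \let\leq=\leqslant
\let\ge=\geqslant \let\geq=\geqslant

\section{Introduction}

\subsection{}\label{start}
Fix a field $k$ of characteristic $p>0$. A topological group $G$ is \emph{locally pro-$p$} if it has an open pro-$p$ subgroup $P$. Its Iwasawa algebra is
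\[ \Omega_G \quad := \quad \bigoplus_{gP\in G/P} g\,k[[P]], \qquad k[[P]]=\varprojlim k[P/U], \]
the convolution algebra of compactly supported $k$-valued measures on $G$. Replacing $k$ by $\Zp$ gives the ring $\Lambda_G$. For compact $G$ these are the usual completed group algebras, and for discrete $G$ we recover the ordinary group algebra $kG$. In general they are known as augmented Iwasawa algebras, and they govern the duals of smooth representations of $G$; see \cite{Ko,Ti}.

Write $\Delta(G)$ for the subgroup of elements with finitely many conjugates, and $\Delta^+(G)$ for its torsion subgroup. The latter is the union of the finite normal subgroups of $G$ \cite[\S4.1]{Pa}. Connell proved that $kG$ is prime exactly when $\Delta^+(G)=1$, and Passman proved that it is semiprime exactly when $\Delta^+(G)$ has no element of order $p$ \cite[Theorems 4.2.10 and 4.2.13]{Pa}. Ardakov and Brown \cite[Theorems A and B]{AB} obtained the same criteria for $\Omega_G$ when $G$ is compact $p$-adic analytic and $k=\Fp$.

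The minimal primes and blocks of these algebras were later studied in \cite{A2,AW,Wo}, again for compact $p$-adic analytic groups. For a general countably based pro-$p$ group the centre of $\Omega_G$ was computed in \cite{A1}. Our aim is to free the criteria of \cite{AB} both from compactness and from the ground field $\Qp$.

\subsection{}\label{groups}
Throughout, $L$ denotes a finite extension of $\Qp$ or of $\Fp((t))$, and $(R,\fm)$ denotes a commutative complete Noetherian local ring with finite residue field of characteristic $p$. The ring $R$ need not be a domain.

A $d$-dimensional formal group law $\cF$ over $R$ turns the set of $d$-tuples from $\fm$ into a pro-$p$ group $\cF(\fm)$. We call $G$ \emph{locally formal} if some open subgroup of $G$ is isomorphic to a closed subgroup of some $\cF(\fm)$. This class is closed under taking closed subgroups. It contains $GL_n(R)$, all Lie groups over $L$ \cite[Part II, Chapter IV]{Se}, and all the $R$-analytic groups of \cite[Chapter 13]{DDMS}.

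\subsection{Primeness and semiprimeness}\label{main}
The following are our main results.

\begin{thma}
Let $G$ be any one of the following:
\begin{enumerate}[{(}i{)}]
\item a $p$-adic analytic group, not necessarily compact;
\item a closed subgroup of $GL_n(L)$, or more generally a locally pro-$p$ group with a continuous injective homomorphism to $GL_n(L)$;
\item a compact locally formal group;
\item a virtually pro-$p$ profinite group with the maximal condition on closed normal subgroups.
\end{enumerate}
Then $\Omega_G$ is prime if and only if $\Delta^+(G)=1$.
\end{thma}

\begin{thmb}
Let $G$ be as in Theorem A. Then $\Omega_G$ is semiprime if and only if $\Delta^+(G)$ has no element of order $p$.
\end{thmb}

Case (i) has the theorems of Connell and Passman at one extreme and those of Ardakov and Brown at the other. We use the former in the proof, but not the latter.

The groups treated in \cite{AB} are the closed subgroups of $GL_n(\Zp)$. Case (iii) allows $\Zp$ to be replaced by any $R$, for instance by $\Fp[[t]]$ or $\Zp[[t_1,\ldots,t_r]]$. Case (iv) includes every just infinite pro-$p$ group. The analogue of Theorem A for $\Lambda_G$ is Theorem E in \S\ref{lift}.

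\subsection{Control of annihilators}\label{introcontrol}
The method of \cite{AB} is to write $\Omega_G$ as a crossed product of a Noetherian domain by a finite group. No such description is available here. For example, every open subgroup of $SL_2(\Fp[[t]])$ contains an infinite elementary abelian group.

Instead we use the \emph{quasi-centre} $Q(G)$ of \cite{BM}, the normal subgroup of elements whose centraliser is open. A measure $\alpha$ can be multiplied pointwise by a locally constant function $\phi$; we write $\phi\cdot\alpha$ for the result. Say that a closed normal subgroup $Q$ of $G$ \emph{controls annihilators} if
\[ \alpha G\beta=0 \quad\Longrightarrow\quad (\phi\cdot\alpha)G\beta=0 \]
for all $\alpha,\beta\in\Omega_G$ and all locally constant $\phi:G/Q\to k$.

\begin{thmc}
Let $G$ be a locally formal group, or a group as in Theorem A(iv). Then $Q(G)$ is closed and controls annihilators.
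\end{thmc}

The action of locally constant functions on ideals is taken from Ardakov's work on controller subgroups \cite{A3}. The idea of extracting such operators from conjugation by elements near $1$ appears, for $p$-adic analytic groups, in \cite{AWZ} and \cite{A4}. Those papers work with filtrations on the Iwasawa algebra. Here we apply the Artin--Rees lemma to the commutator map of the group.

\subsection{Limits of the criteria}\label{limits}
By Theorems A and B the criteria hold for a Lie group over $L$ as soon as $L$ has characteristic zero, or the group is compact, or the group is linear. Some such hypothesis is needed.

\begin{thmd}
There is a one-dimensional Lie group $G$ over $\Fp((t))$ such that $\Delta^+(G)=1$ and $\Omega_G$ is not semiprime.
\end{thmd}

We have not been able to decide whether the criteria hold for \emph{every} pro-$p$ group; see (\ref{open}).

The criterion for $\Omega_G$ to be a domain \cite[Theorem C]{AB} cannot be expected to extend to case (i). For discrete groups it is Kaplansky's zero divisor conjecture, to which counterexamples are given in the preprints \cite{OA,Iv}.

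\section{Control by the quasi-centre}

\subsection{Measures}\label{measures}
For a locally compact totally disconnected space $X$, let $C_c(X)$ be the space of locally constant functions $X\to k$ of compact support. We write $C(X)$ when $X$ is compact. The elements of $\Omega_G$ are the linear forms on $C_c(G)$ with compact support, and
\[ (\alpha\beta)(f)=\iint f(ab)\,d\alpha(a)\,d\beta(b). \]
For a closed subgroup $H$, the subalgebra $\Omega_H$ consists of the measures supported in $H$.

Since $(\alpha\gamma\beta)(f)$ is the integral of $y\mapsto(\alpha y\beta)(f)$ against $\gamma$, we have
\begin{equation}\label{dense}
\alpha G\beta=0\quad\Longleftrightarrow\quad\alpha\Omega_G\beta=0.
\end{equation}
Our convention for commutators is $[x,h]=x^{-1}hxh^{-1}$.

\subsection{An algebra of multipliers}\label{mult}
Let $G$ be any locally pro-$p$ group. Fix an open pro-$p$ subgroup $P$ and a compact open subset $X$ of $G$ with $PX=X$.

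For $f\in C_c(G)$ and $y\in G$, define $f_y\in C_c(X\times G)$ by
\[ f_y(a,c)=f(aya^{-1}c). \]
For an open subset $Y$ of $G$, let $\cD(Y)$ be the span of the $f_y$ with $f\in C_c(G)$ and $y\in Y$. We regard functions on $X$ as functions of the first variable on $X\times G$, and put
\[ \cA=\{\phi\in C(X) : \phi\,\cD(Y)\subseteq\cD(Y)\text{ for all open }Y\subseteq G\}. \]

This is a unital subalgebra of $C(X)$. It is spanned by idempotents, because each of its elements takes only finitely many values. Call two points of $X$ equivalent if $\cA$ does not separate them, and call the resulting closed subsets of $X$ the \emph{classes}. By compactness, $\cA$ consists of all the locally constant functions which are constant on every class.

\begin{lem}
\begin{enumerate}[{(}i{)}]
\item A function $\phi\in C(X)$ lies in $\cA$ provided that $\phi f_1\in\cD(U)$ for all $f\in C_c(G)$ and all open subgroups $U$ of $P$.
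\item If $hX=X$, then the substitution $(a,c)\mapsto(ha,hc)$ preserves every $\cD(Y)$, and left translation by $h$ permutes the classes. If $Xh=X$, then right translation by $h$ permutes the classes.
\item Let $w\in C_c(X\times G)$. Suppose that for each class $E$ some element of $\cD(Y)$ agrees with $w$ on $E\times G$. Then $w\in\cD(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The substitution $(a,c)\mapsto(a,aya^{-1}c)$ fixes $\phi$ and sends $f_u$ to $f_{uy}$. Hence $\phi f_y\in\cD(Uy)$ for all $U$. If $y$ lies in the open set $Y$, we can choose $U$ with $Uy\subseteq Y$.

(ii) We have $f_y(ha,hc)=f'_y(a,c)$, where $f'(x)=f(hx)$. We also have $f_y(ah,c)=f_{hyh^{-1}}(a,c)$. So both substitutions permute the spaces $\cD(Y)$, and therefore preserve $\cA$.

(iii) Let $w_E\in\cD(Y)$ agree with $w$ on $E\times G$. The support of $w-w_E$ projects to a compact subset of $X$ which misses $E$. So there is an idempotent $e_E\in\cA$, equal to $1$ on $E$, with $e_Ew=e_Ew_E\in\cD(Y)$. The supports of finitely many $e_E$ cover $X$. Hence the ideal $\{\phi\in\cA:\phi w\in\cD(Y)\}$ of $\cA$ contains $1$.
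\end{proof}

\subsection{Visible functions}\label{visible}
Fix a class $E$ and a point $a_0\in E$. For $y\in G$ define
\[ \delta_y:E\to G,\qquad \delta_y(a)=(a_0ya_0^{-1})^{-1}(aya^{-1}). \]
Call a function $\psi:E\to\Fp$ \emph{visible in $U$}, where $U$ is an open subgroup of $P$, if there exist
\begin{itemize}
\item an element $y\in U$,
\item a closed subgroup $M$ of $U$ containing $\delta_y(E)$, and
\item a continuous homomorphism $\lambda:M\to\Fp$,
\end{itemize}
such that $\psi=\lambda\circ\delta_y$. Such a function is locally constant and vanishes at $a_0$. The next result is the main step in the proof of Theorem C.

\begin{prop}
Let $\Psi$ be a finite set of nonzero functions $E\to\Fp$. Then there is an open subgroup of $P$ in which no member of $\Psi$ is visible.
\end{prop}

\begin{proof}
A function visible in $U$ is visible in every larger subgroup. So it is enough to show that a function $\psi$ which is visible in every open subgroup of $P$ is zero.

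Let $f\in C_c(G)$ and let $U$ be an open subgroup of $P$. We claim first that
\begin{equation}\label{onE}
(a,c)\mapsto\psi(a)f(c)\ \text{ is the restriction to $E\times G$ of an element of }\cD(U).
\end{equation}
Shrinking $U$, we may assume that $f(uc)=f(c)$ for all $u\in U$ and $c\in G$. Choose $y$, $M$ and $\lambda$ as in the definition.

Take an open normal subgroup $U'$ of $P$ with $U'\cap M\subseteq\ker\lambda$. Then $\lambda$ extends to the open subgroup $MU'$, trivially on $U'$. Choosing representatives for the right cosets of $MU'$, we obtain a locally constant function $s:G\to\Fp$ with
\[ s(mc)=\lambda(m)+s(c)\qquad(m\in M,\ c\in G). \]
For $a\in E$ and $c\in G$ it follows that
\[ \psi(a)f(c)=(sf)(\delta_y(a)c)-(sf)(c). \]
The right hand side is $g_y(a,c)-(sf)_1(a,c)$, where $g(x)=(sf)(a_0y^{-1}a_0^{-1}x)$. This proves (\ref{onE}).

Since $E$ is compact, there is an open subgroup $N$ of $P$ such that $\psi(a)=\psi(a')$ whenever $a,a'\in E$ and $a'\in Na$. Define $\phi\in C(X)$ by $\phi(na)=\psi(a)$ for $n\in N$ and $a\in E$, and $\phi=0$ outside $NE$. Note that $\phi$ does not depend on $f$ or $U$.

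By Lemma \ref{mult}(ii), each class is either disjoint from $NE$ or equal to $nE$ for some $n\in N$. Over a class of the first kind, $\phi f_1$ vanishes. For a class $nE$, apply (\ref{onE}) to the function $c\mapsto f(nc)$ and then substitute $(a,c)\mapsto(n^{-1}a,n^{-1}c)$. This shows that $\phi f_1$ agrees on $nE\times G$ with an element of $\cD(U)$.

Thus $\phi f_1\in\cD(U)$ by Lemma \ref{mult}(iii), and so $\phi\in\cA$ by Lemma \ref{mult}(i). Therefore $\psi=\phi|_E$ is constant. Since $\psi(a_0)=0$, it is zero.
\end{proof}

\subsection{Formal groups}\label{formal}
In this paragraph $P$ is a closed subgroup of $\cF(\fm)$. For an ideal $\fa\subseteq\fm$ of $R$, let $\cF(\fa)$ be the closed subgroup of points whose coordinates lie in $\fa$. On $\cF(\fa)$ the group law agrees with addition modulo $\fa^2$. Hence
\[ \cF(\fa)/\cF(\fm\fa)\cong(\fa/\fm\fa)^{\oplus d} \]
is a finite elementary abelian $p$-group.

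\begin{lem}
\begin{enumerate}[{(}i{)}]
\item Every closed subgroup $K$ of $P$ has an open subgroup $K_1$ such that, for all $x\in P$ and all ideals $\fa\subseteq\fm$,
\[ [x,K]\subseteq\cF(\fa)\quad\Longrightarrow\quad[x,K_1]\subseteq\cF(\fm\fa). \]
\item $Q(G)\cap P=C_P(U_0)$ for some open subgroup $U_0$ of $P$. In particular, $Q(G)$ is closed and has an abelian open subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
The coordinates of a commutator are given by power series $c_1,\ldots,c_d\in R[[\mathbf{x},\mathbf{y}]]$ with $c_j(\mathbf{x},0)=0$. For a subset $K$ of $P$, let $\mathfrak{J}_K$ be the ideal of the Noetherian ring $S=R[[\mathbf{x}]]$ generated by all $c_j(\mathbf{x},h)$ with $h\in K$. Evaluation at $x\in P$ maps $\mathfrak{J}_K$ onto the ideal of $R$ generated by the coordinates of the elements $[x,h]$ with $h\in K$.

(i) By the Artin--Rees lemma, $\mathfrak{J}_K\cap\fm^rS\subseteq\fm\mathfrak{J}_K$ for some $r\geq1$. Put $K_1=K\cap\cF(\fm^r)$. For $h\in K_1$ we have $c_j(\mathbf{x},h)\in\fm^rS$, so $\mathfrak{J}_{K_1}\subseteq\fm\mathfrak{J}_K$. Now evaluate at $x$.

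(ii) There is a finite subset $T$ of $Q(G)\cap P$ with $\mathfrak{J}_T=\mathfrak{J}_{Q(G)\cap P}$. The open subgroup $U_0=C_P(T)$ then centralises $Q(G)\cap P$, which gives the equality. A subgroup meeting $P$ in a closed set is closed, and $Q(G)\cap U_0$ is abelian.
\end{proof}

\begin{prop}
Every class lies in a single coset of $Q(G)$.
\end{prop}

\begin{proof}
Suppose that $E\not\subseteq a_0Q(G)$. Let $K$ be the stabiliser of $E$ under left translation by $P$; it is a closed subgroup. There are finitely many $P$-orbits in $X$, and each meets $E$ in at most one $K$-orbit. So if $K_1$ is as in the lemma, the set $\Psi$ of nonzero $K_1$-invariant functions $E\to\Fp$ is finite. We show that some member of $\Psi$ is visible in any given open subgroup $U$ of $P$, contradicting Proposition \ref{visible}.

Some element $a_0^{-1}a$ with $a\in E$ centralises no neighbourhood of $1$. As $E$ is compact, we can therefore choose $y\in U$ such that $aya^{-1}\in U$ for all $a\in E$ and $\delta_y(E)\neq\{1\}$.

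Let $M\leq U$ be the closed subgroup generated by $\delta_y(E)$. Let $\fa\neq0$ be the ideal generated by the coordinates of the elements of $\delta_y(E)$. Then $M\subseteq\cF(\fa)$, and $M\not\subseteq\cF(\fm\fa)$ by Nakayama's lemma. So there is a nonzero homomorphism $\lambda:M\to\Fp$ which kills the open subgroup $M\cap\cF(\fm\fa)$. The function $\psi=\lambda\circ\delta_y$ is nonzero and visible in $U$.

Let $a\in E$ and put $x=aya^{-1}\in P$. For $h\in K$ we have
\[ \delta_y(ha)=\delta_y(a)[x,h]. \]
Hence $[x,K]\subseteq M\subseteq\cF(\fa)$, and the lemma gives $[x,K_1]\subseteq\ker\lambda$. The same formula now shows that $\psi$ is $K_1$-invariant, as required.
\end{proof}

\subsection{The maximal condition}\label{maxn}
Now let $G$ be as in Theorem A(iv). Take $P$ normal in $G$ and $X=G$. By Lemma \ref{mult}(ii), the classes are the cosets of a closed normal subgroup $K$.

\begin{prop}
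$Q(G)$ is the centraliser of an open normal subgroup of $G$, and $K\subseteq Q(G)$.
\end{prop}

\begin{proof}
The group $Q(G)$ is the directed union of the closed normal subgroups $C_G(U)$, with $U$ open and normal. This gives the first assertion.

Let $K_1$ be the closed subgroup generated by $(K\cap P)^p$ and $[K\cap P,P]$. Then $(K\cap P)/K_1$ is a module over the finite ring $\Fp[G/P]$, so it is the union of its finite submodules. By the maximal condition it is finite. Hence $K/K_1$ is finite.

Suppose that $K\not\subseteq Q(G)$. Take $E=K$ and $a_0=1$, so that $\delta_y(a)=[y,a]$. Let $U\leq P$ be any open normal subgroup of $G$. By Proposition \ref{visible}, we reach a contradiction if some nonzero function on $K/K_1$ is visible in $U$.

The closure $M$ of $[U,K]$ is a nontrivial normal subgroup of $G$ contained in $U$. Choose an open subgroup $M'$ of $M$ such that $M/M'$ is a chief factor of $G$. This factor is elementary abelian and is centralised by $P$. Put
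\[ Y=\{y\in U:[y,K]\subseteq M'\}. \]
Then $Y$ is normal in $G$ and $Y\neq U$. Also $Y$ is open, since it contains every open normal subgroup $N\leq U$ of $G$ with $N\cap M\subseteq M'$. So we can choose $y\in U\setminus Y$ with $yY$ central in the finite $p$-group $P/Y$.

The map $\delta:K\to M/M'$, $a\mapsto[y,a]M'$, is nontrivial and depends only on $yY$. It is therefore invariant under conjugation by $P$. The identity
\[ [y,ab]=[y,a]\,a[y,b]a^{-1} \]
shows that $\delta$ is a homomorphism on $K\cap P$. Hence $\delta$ kills $K_1$, and by the same identity it factors through $K/K_1$. Composing $\delta$ with a suitable homomorphism $M/M'\to\Fp$ gives the required function.
\end{proof}

\subsection{Proof of Theorem C}
By Lemma \ref{formal}(ii) and Proposition \ref{maxn}, $Q(G)$ is closed. Suppose that $\alpha G\beta=0$, and let $\phi$ be locally constant on $G/Q(G)$. Choose $P$ and $X$ as in (\ref{formal}) or (\ref{maxn}), with $\supp\alpha\subseteq X$. By the propositions proved there, $\phi|_X$ is constant on every class. So it lies in $\cA$.

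Define a linear form on $C_c(X\times G)$ by
\[ \mu(w)=\iint w(a,ab)\,d\alpha(a)\,d\beta(b). \]
Then $\mu(f_y)=(\alpha y\beta)(f)=0$, so $\mu$ kills $\cD(G)$. Since $\phi f_y\in\cD(G)$, we obtain
\[ ((\phi\cdot\alpha)y\beta)(f)=\mu(\phi f_y)=0 \]
for all $f\in C_c(G)$ and $y\in G$. \qed

\subsection{Linear groups}\label{linear}
The quasi-centre of a non-compact linear group can be much larger than $\Delta(G)$. Passing to the Zariski closure gives a better controlling subgroup.

\begin{prop}
Let $G$ be a locally pro-$p$ group with a continuous injective homomorphism to $GL_n(L)$, where $L$ has characteristic $p$. Then annihilators are controlled by a closed normal subgroup which centralises an open subgroup of finite index in $G$.
\end{prop}

\begin{proof}
By restriction of scalars we may assume that $L=\Fp((t))$. Let $\mathbf{G}$ be the Zariski closure of $G$ over $L$, and put $\widetilde{G}=\mathbf{G}(L)$. This is a closed subgroup of $GL_n(L)$, so it is locally formal. Compact subsets of $G$ embed in $\widetilde{G}$, so $\Omega_G\subseteq\Omega_{\widetilde{G}}$.

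The algebraic group $\mathbf{G}$ is smooth, because its rational points are dense. By the implicit function theorem, every neighbourhood of $1$ in $\mathbf{G}^\circ(L)$ is Zariski dense in the identity component $\mathbf{G}^\circ$. Hence $Q(\widetilde{G})$ centralises $\mathbf{G}^\circ$. The closed normal subgroup $Q=G\cap Q(\widetilde{G})$ therefore centralises $G\cap\mathbf{G}^\circ(L)$, which is open and of finite index in $G$.

Let $\alpha,\beta\in\Omega_G$ with $\alpha G\beta=0$. We claim that $\alpha\widetilde{G}\beta=0$.

A continuous $L$-valued function can be integrated against a compactly supported measure, one coefficient of $t$ at a time. The integral lies in $k((t))$. It is $L$-linear and commutes with uniform limits. If $f$ is a polynomial over $L$ in the matrix entries, then
\[ y\mapsto\int f\,d(\alpha y\beta)=\iint f(ayb)\,d\alpha(a)\,d\beta(b) \]
is a polynomial in the entries of $y$ with coefficients in $k((t))$. It vanishes on $G$. Writing its coefficients in an $L$-basis of $k((t))$, we see that it vanishes on $\widetilde{G}$. On a compact set of matrices, every continuous $L$-valued function is a uniform limit of polynomials \cite{Ka}. So for $y\in\widetilde{G}$ the measure $\alpha y\beta$ vanishes on every compact open set, proving the claim.

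Finally, let $\phi$ be locally constant on $G/Q$. The image of $\supp\alpha$ in $G/Q$ is compact and embeds in $\widetilde{G}/Q(\widetilde{G})$. So $\phi$ agrees on $\supp\alpha$ with a locally constant function on $\widetilde{G}/Q(\widetilde{G})$. Theorem C for $\widetilde{G}$ now gives $(\phi\cdot\alpha)G\beta=0$.
\end{proof}

\section{Primeness and semiprimeness of $\Omega_G$}

\subsection{Annihilator ideals}\label{ann}
By an \emph{annihilator ideal} of a ring we mean an ideal $\lann J\cap\rann J'$, where $J$ and $J'$ are two-sided ideals, possibly zero.

Two ideals with $I_1I_2=0$ are contained in the annihilator ideals
\[ I_1'=\lann(\rann I_1)\qquad\text{and}\qquad I_2'=\rann I_1 \]
respectively, and $I_1'I_2'=0$. If $I_1^2=0$, then $I_1'\cap I_2'$ is an annihilator ideal of square zero containing $I_1$. These enlargements are preserved by any automorphism which preserves $I_1$.

We shall twice use linear compactness in the following form. Let $X$ be a compact open set, and consider a downward directed family of nonempty subsets of $C(X)^*$, each defined by equations of the shape $\gamma(f)=c$. Then the family has nonempty intersection. Indeed, such a system of equations for a linear form $\gamma$ is soluble as soon as every finite subsystem is. The conditions $\gamma\beta=0$ and $\beta\gamma=0$, and the condition that $\gamma$ be supported in a given closed set, are all of this shape.

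\begin{lem}
If $Q$ controls annihilators in the locally pro-$p$ group $G$, then every nonzero annihilator ideal $I$ of $\Omega_G$ has nonzero intersection with $\Omega_Q$.
\end{lem}

\begin{proof}
By hypothesis, the left annihilator of an ideal is stable under pointwise multiplication by locally constant functions on $G/Q$. The anti-automorphism $g\mapsto g^{-1}$ gives the same for right annihilators. So $I$ is stable too.

After translating and scaling a nonzero element of $I$, we find $\alpha\in I$ and an open pro-$p$ subgroup $N$ with $\alpha(N)=1$. Put $X=N\supp\alpha$.

Let $U$ be an open subgroup of $N$. Then $N$ is a finite disjoint union of sets $N\cap nUQ$ with $n\in N$, and one of them has nonzero measure. For this $n$, a scalar multiple of $n^{-1}(1_{nUQ}\cdot\alpha)$ lies in
\[ \{\gamma\in I:\ \supp\gamma\subseteq X\cap UQ,\ \gamma(N)=1\}. \]
By linear compactness these sets have a common element. It is nonzero, and it is supported in $\bigcap_UUQ=Q$.
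\end{proof}

\subsection{Twisted group rings}\label{twisted}
A torsion-free abelian pro-$p$ group $Z$ is a product of copies of $\Zp$. So $\Omega_Z$ is an inverse limit of power series rings, and is a commutative domain. The following lemma is a version of Passman's $\Delta$-method \cite[\S4.2]{Pa}.

\begin{lem}
Let $H$ have an open central torsion-free pro-$p$ subgroup $Z$. Let $\alpha,\beta\in\Omega_H$, and put $\alpha_\Delta=1_{\Delta(H)}\cdot\alpha$. If $\alpha H\beta=0$ then $\alpha_\Delta\beta=0$, and if $\beta H\alpha=0$ then $\beta\alpha_\Delta=0$.
\end{lem}

\begin{proof}
By symmetry we need only prove the first statement. The ring $\Omega_H$ is free over the central domain $\Omega_Z$, on a transversal to $Z$. In this proof supports are taken in the discrete group $H/Z$, so they are finite.

Write $\alpha=\alpha'+\alpha''$, with $\alpha'$ supported in $\Delta(H/Z)$ and $\alpha''$ supported outside it. Let $Y\leq H$ be the centraliser of the support of $\alpha'$; it has finite index. For each coset $gZ$ in this support there is a homomorphism $\chi:Y\to Z$ with $y^{-1}gy=\chi(y)g$. Since $Z$ is torsion-free, $\chi$ is trivial if and only if $g\in\Delta(H)$.

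Collecting terms, we obtain distinct homomorphisms $\chi_1=1,\chi_2,\ldots,\chi_m$ and a decomposition $\alpha'=\sum\alpha_i$ with $\alpha_1=\alpha_\Delta$, such that
\begin{equation}\label{split}
0=y^{-1}\alpha y\beta=\sum_{i=1}^m\chi_i(y)\alpha_i\beta+(y^{-1}\alpha''y)\beta\qquad(y\in Y).
\end{equation}

The sum over $i$ is supported in a finite set $\Sigma$ which does not depend on $y$. The support of the last term can meet $\Sigma$ only if $y$ conjugates an element of the support of $\alpha''$ into the finite set $\Sigma(\supp\beta)^{-1}$. Such $y$ lie in a finite union $T$ of cosets of subgroups of infinite index in $Y$. So the sum over $i$ in (\ref{split}) vanishes for every $y\in Y\setminus T$.

By the linear independence of characters, there are $y_1,\ldots,y_m\in Y$ with $\det(\chi_i(y_j))\neq0$ in $\Omega_Z$. B.~H.~Neumann's lemma states that a group is not a finite union of cosets of subgroups of infinite index \cite[\S4.2]{Pa}. Hence there is $y\in Y$ with $yy_j\notin T$ for all $j$. Then
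\[ \sum_i\chi_i(y_j)\,\chi_i(y)\alpha_i\beta=0\qquad(1\leq j\leq m), \]
and so $\alpha_i\beta=0$ for every $i$.
\end{proof}

\subsection{Centre-by-finite groups}\label{cbf}
Let $B$ be a centre-by-finite group with an open central torsion-free pro-$p$ subgroup $Z$, such that $B/Z$ is finitely generated. Then $B$ has an open central subgroup $A=Z\times\mathbb{Z}^r$ of finite index, and $\Omega_A$ is a domain.

The derived subgroup of $B$ is finite, by Schur's theorem. So the elements of finite order form a normal subgroup $F$, and $B/F$ is torsion-free abelian. Since $F\cap A=1$, the group $F$ is finite.

The next proof is a standard piece of Clifford theory; compare \cite{A2,Wo} for compact $p$-adic analytic groups.

\begin{lem}
Suppose that $k$ is algebraically closed. Then every nonzero ideal $I$ of $\Omega_B$ contains an element $cu$ with $0\neq c\in\Omega_A$ and $0\neq u\in kF$.
\end{lem}

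\begin{proof}
Let $S$ be obtained from $\Omega_B$ by inverting the nonzero elements of $\Omega_A$. It is a twisted group algebra of the finite group $B/A$ over a field, so it is a Frobenius algebra. Choose a maximal ideal $\mathcal{M}$ of $S$ containing $\rann(IS)$. The double annihilator property gives $\lann\mathcal{M}\subseteq IS$.

Put $\fp=\mathcal{M}\cap kF$. We claim that $\mathcal{M}=\fp S$. Granting this, choose $0\neq u\in kF$ with $u\fp=0$, which is possible because $kF$ is Frobenius. Then $u\in IS$, and the lemma follows.

Since $S$ is Artinian, the claim holds if $\Omega_B/\fp\Omega_B$ is prime. The ideal $\fp$ is $B$-prime, so it is the intersection of the $B$-conjugates of the annihilator $\fp_1$ of a simple $kF$-module $V$. Let $B_1\supseteq FA$ be the stabiliser of $\fp_1$. The primitive central idempotents of $kF/\fp$ are permuted transitively by $B$. Hence $\Omega_B/\fp\Omega_B$ is a full matrix ring over $\Omega_{B_1}/\fp_1\Omega_{B_1}$.

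Let $B_2/FZ$ be the torsion subgroup of the finitely generated abelian group $B_1/FZ$. The group $B_2/F$ is torsion-free abelian and virtually pro-$p$, so it is pro-$p$. Thus $B_2/FZ$ is a finite $p$-group, and $H^2(B_2/FZ,k^\times)=0$. It follows that $V$ extends to a representation $\rho$ of the finite group $B_2/Z$.

The map $g\mapsto\rho(g)\otimes gF$ induces a homomorphism
\[ \Omega_{B_2}/\fp_1\Omega_{B_2}\longrightarrow\End_k(V)\otimes_k\Omega_{B_2/F}. \]
It is an isomorphism, since both sides are crossed products of $\End_k(V)\otimes_k\Omega_Z$ by $B_2/FZ$. The right hand side is a matrix ring over a domain. So $\Omega_{B_1}/\fp_1\Omega_{B_1}$ is a crossed product of a prime ring by the free abelian group $B_1/B_2$. Ordering this group and comparing leading terms shows that the crossed product is prime.
\end{proof}

\subsection{Reduction to finite support}\label{finite}
We can now pass from measures to the ordinary group algebra.

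\begin{prop}
Suppose that $k$ is algebraically closed. Let $Q$ be a topological group in which every element has open centraliser, and which has an open torsion-free abelian pro-$p$ subgroup. Then every nonzero annihilator ideal of $\Omega_Q$ has nonzero intersection with $kQ$.
\end{prop}

\begin{proof}
Let $I=\lann J\cap\rann J'$ be nonzero. Choose $\alpha\in I$ and an open torsion-free abelian pro-$p$ subgroup $N$ with $\alpha(N)=1$. Put $X=N\supp\alpha$, so that $N\subseteq X$.

Let $H$ be a compactly generated subgroup of $Q$ containing $X$. It is generated by $N$ and finitely many further elements, each with open centraliser. So some open subgroup $Z$ of $N$ is central in $H$, and $\Delta(H)$ is open.

Let $\mathcal{S}_H$ be the set of measures $\gamma$ such that
\[ \supp\gamma\subseteq X\cap\Delta(H),\qquad\gamma(N)=1,\qquad\gamma(J\cap\Omega_H)=(J'\cap\Omega_H)\gamma=0. \]
There is $n\in N$ with $\alpha(N\cap n\Delta(H))\neq0$. By Lemma \ref{twisted}, a scalar multiple of $1_{\Delta(H)}\cdot(n^{-1}\alpha)$ lies in $\mathcal{S}_H$.

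The sets $\mathcal{S}_H$ decrease as $H$ increases, so by linear compactness they have a common element $\gamma$. Every element of $\Omega_Q$ lies in some $\Omega_H$, and therefore $0\neq\gamma\in I$.

Fix one such $H$, and let $B$ be the subgroup generated by $X\cap\Delta(H)$. It is generated by $Z$ and finitely many elements of $\Delta(H)$, so it is as in (\ref{cbf}). Since $\gamma\in I\cap\Omega_B$, Lemma \ref{cbf} gives nonzero elements $c\in\Omega_A$ and $u\in kF$ with $cu=uc\in I$.

As $A$ is open, $\Omega_Q$ is free on each side over the domain $\Omega_A$. So $c$ is regular in $\Omega_Q$. From $cuJ=J'uc=0$ we deduce that $u\in I$.
\end{proof}

\subsection{Proof of Theorems A and B}\label{proofAB}
Let $F\neq1$ be a finite normal subgroup of $G$, and let $e$ be the sum of its elements. Then $e$ is central, $e(g-1)=0$ for $g\in F$, and $e^2=|F|e$. So the conditions in both theorems are necessary.

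For sufficiency, (\ref{dense}) shows that a failure of primeness or of semiprimeness persists when $k$ is enlarged. We may therefore take $k$ to be algebraically closed. Under the hypothesis of either theorem, $\Delta^+(G)$ has no element of order $p$.

We claim that annihilators are controlled by a closed normal subgroup $Q$ satisfying the hypotheses of Proposition \ref{finite}.

In case (i), take $Q=Q(G)$. The claim follows from Theorem C and Lemma \ref{formal}(ii), because $G$ has an open torsion-free pro-$p$ subgroup. This also settles case (ii) when $L$ has characteristic zero, since $G$ is then $p$-adic analytic.

In each remaining case there is a controlling subgroup $Q$ which is contained in $Q(G)\cap\Delta(G)$ and has an abelian open subgroup. In case (ii) this is Proposition \ref{linear}. In cases (iii) and (iv) we take $Q=Q(G)$, which equals $\Delta(G)$ by compactness, and use Theorem C with Lemma \ref{formal}(ii) or Proposition \ref{maxn}. Since $Q\subseteq\Delta(G)$, it has no element of order $p$. So its pro-$p$ subgroups are torsion-free, and the claim is proved.

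Suppose now that $I_1I_2=0$ for nonzero ideals $I_1,I_2$ of $\Omega_G$. If $\Omega_G$ is not semiprime, take $I_1=I_2$; the steps below preserve this equality.

Enlarge $I_1$ and $I_2$ to annihilator ideals as in (\ref{ann}), and intersect them with $\Omega_Q$. By Lemma \ref{ann} we obtain nonzero $G$-invariant ideals of $\Omega_Q$ with zero product. Enlarge these in the same way inside $\Omega_Q$, and intersect them with $kQ$. By Proposition \ref{finite} we obtain nonzero $G$-invariant ideals $J_1,J_2$ of $kQ$ with $J_1J_2=0$.

Then $J_1kG$ and $J_2kG$ are nonzero ideals with zero product in the ordinary group algebra $kG$. By Connell's theorem, $\Delta^+(G)\neq1$. This proves Theorem A. If $\Omega_G$ is not semiprime then $J_1=J_2$, and Passman's theorem gives an element of order $p$ in $\Delta^+(G)$. This contradiction proves Theorem B. \qed

\section{Passage to $\Lambda_G$}\label{lift}

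\subsection{}
The ring $\Lambda_G$ has no $p$-torsion, $\bigcap_ip^i\Lambda_G=0$, and $\Lambda_G/p\Lambda_G$ is $\Omega_G$ for $k=\Fp$. So primeness lifts as in \cite[\S4]{AB}.

\begin{thme}
Let $G$ be as in Theorem A. Then $\Lambda_G$ is prime if and only if $\Delta^+(G)=1$.
\end{thme}

\begin{proof}
Necessity is proved as in (\ref{proofAB}). Conversely, suppose that $\alpha\Lambda_G\beta=0$ with $\alpha,\beta\neq0$. After dividing by powers of $p$, we may assume that both are nonzero modulo $p$. Then $\Omega_G$ is not prime, and $\Delta^+(G)\neq1$ by Theorem A.
\end{proof}

\section{A counterexample and a conjecture}

\subsection{Proof of Theorem D}
Let $V$ be the quotient of the compact group $\prod_{i\geq0}C_p$ by its diagonal subgroup $D$. Let $g_i\in V$ be the image of a fixed generator of $C_p$ placed in the $i$th coordinate. Let $S$ be the discrete group of finitary permutations of the coordinates, and put $G=V\rtimes S$.

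The group $V$ is isomorphic to the additive group of $\Fp[[t]]$, and each element of $S$ acts trivially on an open subgroup of $V$. So $G$ is a one-dimensional Lie group over $\Fp((t))$.

Let $F$ be a finite normal subgroup of $G$. Its image in $S$ is trivial, so $F\subseteq V$. The finitary alternating group is infinite and simple, so it centralises $F$. If $vD\in F$ and $\sigma$ is a $3$-cycle, then $v^{-1}\sigma(v)$ lies in $D$ and has at most three nontrivial coordinates, so $\sigma(v)=v$. Hence $v\in D$. This shows that $\Delta^+(G)=1$.

Since $g_i\to1$, the series
\[ \eta=\sum_{i\geq0}(g_i-1) \]
converges in $\Omega_V$, independently of the order of its terms. So $\eta$ is central in $\Omega_G$, and $\eta^p=\sum(g_i^p-1)=0$.

Projection to the first three coordinates maps $V$ onto $C_p^3$ modulo its diagonal. The images of $g_0,g_1,g_2$ are distinct and nontrivial, and every other $g_i$ maps to $1$. So $\eta\neq0$, and $\eta\Omega_G$ is a nonzero nilpotent ideal. \qed

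\subsection{Arbitrary pro-$p$ groups}\label{open}
The example depends on a nontrivial conjugacy class which accumulates at $1$, and a profinite group has no such class.

Proposition \ref{visible} holds for every locally pro-$p$ group. To apply it, however, we had to find visible functions inside one fixed finite set, and this is where the Noetherian hypotheses of (\ref{formal}) and (\ref{maxn}) were used. We do not know how to dispense with them, so the following statement remains unproved.

\begin{conj}
Let $G$ be a pro-$p$ group with $\Delta^+(G)=1$. Then $\Omega_G$ is prime.
\end{conj}

\end{document}
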